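\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\V}{\mathcal V}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Fluctuations by reciprocity]{Fluctuations of the Ginzburg--Landau $\nabla\phi$ Model\\ on a Bounded Domain by Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miller's central limit theorem for the uniformly convex $\nabla\phi$ model on a smooth planar domain, with boundary values given by a tilt plus a continuous function. The proof rests on one identity between two Langevin couplings, one run forward and one backward in time. It uses neither the Helffer--Sj\"ostrand representation nor the infinite volume central limit theorem. At zero tilt we obtain the theorem as Miller states it. At nonzero tilt we show that the stated covariance is false in general, and we prove a corrected theorem in which it is given by the Hessian of the surface tension.
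\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\R^2$ be a bounded smooth domain and $D_n=D\cap\frac1n\Z^2$. Write $D_n^*$ for the edges with both ends in $D_n$, $\partial D_n$ for the sites of $D_n$ with a neighbor outside $D_n$, and $D_n^\circ=D_n\setminus\partial D_n$. The \emph{Ginzburg--Landau (GL) model} with boundary condition $\psi$ and external field $\rho\colon D_n^\circ\to\R$ is the law $\p^{\psi,\rho}$ on functions $h\colon D_n\to\R$ with $h=\psi$ on $\partial D_n$ and density proportional to
\[
\exp\Big(-\sum_{b\in D_n^*}\V(\nabla h(b))+\sum_{x\in D_n^\circ}\rho(x)h(x)\Big).
\]
Here $\nabla h(b)=h(y)-h(x)$ for $b=(x,y)$, and the potential $\V\in C^2(\R)$ is such that
\begin{enumerate}
\item $\V$ is even,
\item $0<c_-\le \V''\le c_+<\infty$, and
\item $\V''$ is Lipschitz.
\end{enumerate}

Funaki and Spohn \cite{FS} constructed the ergodic gradient Gibbs state $\mu_u$ of each tilt $u\in\R^2$ and studied the surface tension $\sigma(u)$. Naddaf and Spencer \cite{NS} and Giacomin, Olla and Spohn \cite{GOS} proved that these states rescale to a Gaussian free field (GFF), by homogenizing the Helffer--Sj\"ostrand operator. Miller \cite{Mil} passed from their theorem to bounded domains by means of a harmonic coupling, built from heat kernel and entropy estimates.

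Armstrong and Wu \cite{AW} later developed quantitative homogenization for the Helffer--Sj\"ostrand equation and identified the limiting matrix as the Hessian of $\sigma$. Wu \cite{Wu} derived from this a rate for the variance in a square with zero boundary values. Armstrong and Dario \cite{AD} obtained the regularity of $\sigma$ by homogenizing the Langevin dynamics. A recent extension to non-convex potentials \cite{BCS} concerns infinite volume and zero tilt.

The proof below needs none of these homogenization theorems. Its inputs are the Brascamp--Lieb inequality, the states $\mu_u$, and Nash's continuity estimate.

\subsection{Main Results}

Fix a tilt $u$ and a continuous $f\colon\R^2\to\R$. Let $\varphi_n(x)=nu\cdot x$ and $h^n\sim\p^{\varphi_n+f,0}$. We use $\partial g$ for the continuum gradient. For a $2\times2$ matrix $B$ we set
\[
\Delta^B=\sum_{i,l}B_{il}\partial_i\partial_l,\qquad (g_1,g_2)^B_\nabla=\int_D\partial g_1\cdot B\,\partial g_2 .
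\]
On an edge $b=(x,x+e_i/n)$, with $l$ the index other than $i$, let $B\nabla g(b)=B_{ii}\nabla g(b)+n^{-1}B_{il}\partial_lg(x)$. Define
\[
\xi_B^{n,f}(g)=\sum_{b\in D_n^*}B\nabla g(b)\,\nabla(h^n-\varphi_n)(b).
\]
The functional in \cite{Mil} is the case where $B$ is the diagonal matrix $a_u$ with entries $\E_{\mu_u}\V''(\eta(0,e_i))$.

For $A$ positive definite, the \emph{$A$-GFF with boundary condition $f$} is $\Phi=\Phi^0+F$. Here $\Phi^0$ is the standard Gaussian for $(\cdot,\cdot)^A_\nabla$ on $H^1_0(D)$, and $F$ is the $\Delta^A$-harmonic extension of $f|_{\partial D}$. With $\nu$ the outer normal, $(\Phi,g)^B_\nabla$ means $\int_{\partial D}f\,\nu\cdot B\,\partial g-\int_D\Phi\,\Delta^Bg$.

\begin{theorem}[Central Limit Theorem]\label{thm:clt}
The Hessian $A$ of $\sigma$ at $u$ exists and is positive definite. Let $\Phi$ be the $A$-GFF on $D$ with boundary condition $f$, and let $\kappa>4$. The limits below hold in law for the norm topology.
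\begin{enumerate}
\item[(i)] For every $B$, $\ \xi_B^{n,f}-\E\xi_B^{n,0}\to(\Phi,\cdot)^B_\nabla$ in the dual of $H^\kappa(D)$.
\item[(ii)] If $u=0$, then $\E\xi^{n,0}_B=0$, and $A$ and $a_u$ are multiples of the identity.
\item[(iii)] For every $u$, $\ \xi_A^{n,f}\to(\Phi,\cdot)^A_\nabla$ in $H^{-\kappa}(D)$, the dual of $H_0^\kappa(D)$, with no centering.
\end{enumerate}
\end{theorem}

For $u=0$ and $B=a_u$ this is \cite[Theorem 1.1]{Mil}, with a stronger topology and with the scalar normalization made explicit. For $u\neq0$ the two statements differ in two respects.

The first is the covariance. In \cite{Mil} the matrix of the GFF is asserted to be a multiple of $a_u$. This cannot be proved, because it is false.

\begin{proposition}\label{prop:false}
Suppose that $\V$ is not quadratic. For every large $\lambda$, the potential $\lambda^2\V(\cdot/\lambda)$ has a tilt $u$ with $A_{12}\ne0$. At this tilt $\xi_{a_u}^{n,f}$ does not converge to a Gaussian field whose covariance on $C_0^\infty(D)$ is a multiple of $(\cdot,\cdot)_\nabla^{a_u}$.
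\end{proposition}

The second is the mean. Part (iii) gives uncentered convergence in $H^{-\kappa}(D)$ as that space is defined in \cite[Section 2.2]{Mil}. Miller also considers test functions that do not vanish at $\partial D$. For these, part (i) subtracts the deterministic term $\E\xi_B^{n,0}$, which does not depend on $f$. We do not prove that this term tends to zero when $u\ne0$, and we expect that in general it does not (Remark \ref{rem:layer}).

Theorem \ref{thm:clt} follows quickly from an estimate for the mean in a weak external field.

\begin{theorem}\label{thm:mean}
There are $C,\delta>0$ with the following property. Suppose that $\|\psi-\varphi_n\|_\infty+n^2\|\rho\|_\infty\le\log n$, and let $m=\E h-\varphi_n$ for $h\sim\p^{\psi,\rho}$. Then for all $g\in C_0^\infty(D)$,
\[
\Big|\sum_{b}A\nabla g(b)\nabla m(b)-\sum_x\rho(x)g(x)\Big|\le Cn^{-\delta}\|g\|_{C^3}.
\]
\end{theorem}

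To prove this, we couple $h$ to a field of law $\mu_u$ forward in time, and we couple a field of law $\mu_{u+p}$ to the same field backward in time. Up to quadratic errors, the two differences solve a linear parabolic equation and its adjoint, so their product obeys a conservation law. We take $|p|$ a small power of $n$ larger than $1/n$. The second difference is then close to a linear function, while the quadratic errors are still negligible. The conservation law becomes the equation for $m$.

Several ideas here are borrowed. Coupling by common noise is from \cite{FS}, and its use with frozen boundary values and Nash's estimate is from \cite{Mil}. The use of exponential tilts to prove the central limit theorem goes back to \cite{NS}. Testing against an adjoint corrector is the method of Murat and Tartar \cite{MT}. The closest work in spirit is \cite{AD}, where tilted dynamics serve as correctors and are controlled by concentration inequalities. Differences of nonlinear correctors are compared with linearized ones in \cite{AFK}. What we add is that one time-reversed difference of two Gibbs states can replace the whole homogenization step.

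\subsection{Outline}
Section \ref{sec:gl} states the three inputs, and Section \ref{sec:dyn} constructs the coupling. Section \ref{sec:rec} proves the reciprocity estimate and Theorem \ref{thm:mean}. Section \ref{sec:clt} proves Theorem \ref{thm:clt}. Proposition \ref{prop:false}, which is not used elsewhere, is proved in the appendix.

\section{The Ginzburg--Landau Model}\label{sec:gl}

Throughout, $n$ is large, and constants $C$ may depend on $\V,D,u,B$. Edges point in the positive coordinate directions. A vector $p\in\R^2$ is identified with the edge function equal to $p_i$ on edges parallel to $e_i$. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the unnormalized $\ell^2$ product and norm, on sites or on edges, and $\nabla^*$ for the adjoint of $\nabla$. If $\ol w(b)$ is the average of $w$ over the two ends of $b$, then
\[
\nabla(vw)=\ol v\,\nabla w+\ol w\,\nabla v .
\]
Let $G$ be the inverse of $\nabla^*\nabla$ on functions vanishing on $\partial D_n$. The usual bounds for the planar Green's function give $\|G\|\le Cn^2$ and $\tr G\le Cn^2\log n$.

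Extend test functions boundedly beyond $\ol D$. Taylor's formula and summation by parts, with $|\partial D_n|\le Cn$, give
\begin{align}
\nabla^*(B\nabla g)&=-n^{-2}\Delta^Bg+O(n^{-3}\|g\|_{C^3})\quad\text{on }D_n^\circ,\label{eq:taylor}\\
|(B\nabla g,\nabla w)|&\le C\|g\|_{C^2}\|w\|_\infty.\label{eq:sbp}
\end{align}

\subsection{Brascamp--Lieb Inequalities}
Consider a probability density $e^{-H}$ on a Euclidean space such that $\operatorname{Hess}H\ge Q$ for a constant positive definite $Q$. Then $\Var X\le\E[\partial X\cdot Q^{-1}\partial X]$ for all $X\in C^1$ \cite{BL}. Linear tilts do not change the Hessian, so for linear $X$ it follows that $\log\E e^{X-\E X}\le\frac12\partial X\cdot Q^{-1}\partial X$.

For the GL model we can take $Q=c_-\nabla^*\nabla$. Since $\nabla G\nabla^*$ is an orthogonal projection, every deterministic edge function $Y$ satisfies
\begin{equation}\label{eq:bl}
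\Var\,(Y,\nabla h)+\Var\,(Y,\V'(\nabla h))\le C\|Y\|_2^2 .
\end{equation}

\subsection{Gradient Gibbs States}
On the torus $(\Z/\ell\Z)^2$, give functions $\phi$ with $\phi(0)=0$ the density $Z_\ell(u)^{-1}\exp(-\sum_b\V(u+\nabla\phi))$. We use the following facts from \cite[Section 3]{FS}; see also \cite{Fun}. As $\ell\to\infty$, the law of $\eta=u+\nabla\phi$ converges to the shift-invariant gradient Gibbs state $\mu_u$, which has mean $u$. The limit $\sigma(u)=-\lim\ell^{-2}\log(Z_\ell(u)/Z_\ell(0))$ exists and is $C^1$, and
\begin{equation}\label{eq:flux}
\partial_i\sigma(u)=\E_{\mu_u}\V'(\eta(0,e_i)).
\end{equation}
The function $\sum_b\V(u+\nabla\phi)-\frac12c_-\ell^2|u|^2$ is jointly convex in $(u,\phi)$. By Pr\'ekopa's theorem \cite{BL}, $\sigma(u)-\frac12c_-|u|^2$ is therefore convex.

Let $h^u$ be a height function on $\frac1n\Z^2$ whose gradient has law $\mu_u$. Normalize it to equal $nu\cdot x$ at one site just outside a fixed square containing $D$. By the Gibbs property, the law of $h^u|_{D_n}$ given its boundary values $\psi$ is $\p^{\psi,0}$. The Brascamp--Lieb bounds pass from the torus to the limit, so \eqref{eq:bl} holds for $h^u$, and $\E\exp|h^u(x)-nu\cdot x|\le n^C$ for $x\in D_n$. A union bound then gives
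\begin{equation}\label{eq:max}
\E\max_{x\in D_n}|h^u(x)-nu\cdot x|^3\le C\log^3n .
\end{equation}
These bounds are uniform in $u$.

\subsection{Nash's Estimate}
There are $\alpha\in(0,\frac12]$ and $C$, depending only on $c_\pm$, with the following property \cite[Proposition B.6]{GOS}. Let $c_t(b)\in[c_-,c_+]$ be continuous in $t$, and let $z$ be a bounded solution of $\dot z=-\nabla^*c_t\nabla z$ on the whole lattice. Then
\begin{equation}\label{eq:nash}
\|\nabla z_T\|_\infty\le CT^{-\alpha}\|z_0\|_\infty\qquad\text{for }T\ge1 .
\end{equation}
From now on we set $N=n^{\alpha/8}$.

\section{Dynamics}\label{sec:dyn}

The law $\p^{\psi,\rho}$ is reversible for the Langevin dynamics
\[
dh_t=(-\nabla^*\V'(\nabla h_t)+\rho)\,dt+\sqrt2\,dW_t\ \text{ on }D_n^\circ,\qquad h_t=\psi\ \text{ on }\partial D_n ,
\]
where the $W(x)$ are independent Brownian motions. Fix $\psi^0,\psi,\rho$, and let $(h^0_t)_{t\in\R}$ be the stationary dynamics for $\p^{\psi^0,0}$. Put
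\[
j_w=\V'(\nabla h^0+\nabla w)-\V'(\nabla h^0),\qquad M=\|\psi-\psi^0\|_\infty+n^2\log n\,\|\rho\|_\infty .
\]
Note that $j_w=c_t\nabla w$ for some conductances $c_t\in[c_-,c_+]$.

\begin{lemma}[Stationary Coupling]\label{lem:coupling}
There is a process $(w_t)_{t\in\R}$, given by a function of the path $h^0$ that commutes with time shifts, such that $h^0_t+w_t\sim\p^{\psi,\rho}$ for every $t$ and
\begin{equation}\label{eq:ode}
\dot w=-\nabla^*j_w+\rho\ \text{ on }D_n^\circ,\qquad w=\psi-\psi^0\ \text{ on }\partial D_n .
\end{equation}
It satisfies $\|w_t\|_\infty\le CM$. If $\rho=0$, then $\|w_t\|_\infty\le\|\psi-\psi^0\|_\infty$.
\end{lemma}

\begin{proof}
Consider the equation $\dot z=-\nabla^*c_t\nabla z$ with zero boundary values. Its propagator over a time $t$ contracts $\ell^\infty$. By the Poincar\'e inequality, its $\ell^2$ norm is at most $e^{-t/Cn^2}$. Its $\ell^\infty$ norm is thus at most $\min(1,Cne^{-t/Cn^2})$, and the integral of this over $t>0$ is at most $Cn^2\log n$.

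Given $h^0$, solve the ordinary differential equation \eqref{eq:ode} from time $-s$, starting from zero on $D_n^\circ$. The maximum principle and Duhamel's formula give the stated bounds. The difference of any two solutions solves an equation of the type just considered, so it decays exponentially. Hence our solutions converge as $s\to\infty$, and the limit $w$ commutes with shifts.

Suppose instead that we start at time $-s$ with $h^0+w$ an independent sample of $\p^{\psi,\rho}$. Then $h^0+w$ follows the Langevin dynamics for $\p^{\psi,\rho}$, so it keeps this law. As $s\to\infty$, this solution converges in probability to the same limit.
\end{proof}

Let $\vartheta$ be a $4N$-Lipschitz function with values in $[0,1]$, equal to $0$ where $\dist(x,D^c)\le1/(4N)$ and to $1$ where $\dist(x,D^c)\ge1/(2N)$. Then $\|\nabla\vartheta\|_\infty\le 4N/n$ and $\|\nabla\vartheta\|_2^2\le CN$.

\begin{lemma}[Interior Estimates]\label{lem:reg}
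At every time,
\[
\E\|\nabla(\vartheta w)\|_2^2\le CNM^2\qquad\text{and}\qquad\|\nabla(\vartheta w)\|_\infty\le CN^{-4}M .
\]
\end{lemma}

\begin{proof}
Let $z=\vartheta w$. By stationarity $\E\frac d{dt}\|z\|_2^2=0$, that is, $\E(c_t\nabla w,\nabla(\vartheta^2w))=\E(\rho,\vartheta^2w)$. The right side is at most $CM^2$. On an edge $(x,y)$ we have
\[
\nabla w\,\nabla(\vartheta^2w)=(\nabla z)^2-w(x)w(y)(\nabla\vartheta)^2 ,
\]
and the first bound follows.

Extend $z$ by zero and $c_t$ by $c_-$ to the whole lattice. Then
\[
(\dot z+\nabla^*c_t\nabla z)(x)=\vartheta(x)\rho(x)+\sum_{y\sim x}c_t(x,y)(\vartheta(x)-\vartheta(y))w(y)=O(MN/n).
\]
Duhamel's formula over a time interval of length $n^{1/2}$ and \eqref{eq:nash} give
\[
\|\nabla z\|_\infty\le CM(n^{-\alpha/2}+Nn^{-1/2})\le CMN^{-4}.\qedhere
\]
\end{proof}

\section{Reciprocity}\label{sec:rec}

For $p\in\R^2$ let $J_p=\partial\sigma(u+p)-\partial\sigma(u)$. By \eqref{eq:flux}, this is the change in the mean flux caused by the extra tilt $p$.

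\begin{proposition}[Reciprocity]\label{prop:rec}
Let $h$ be a field on $D_n$ whose law, given its possibly random boundary values $\psi$, is $\p^{\psi,\rho}$ with $\rho$ deterministic. Suppose that
\[
K:=\log n+\big(\E\|\psi-\varphi_n\|_\infty^3\big)^{1/3}+n^2\log n\,\|\rho\|_\infty=O(N).
\]
Let $m=\E h-\varphi_n$ and $J=\E\V'(\nabla h)-\partial\sigma(u)$. Then $\|m\|_\infty+\|J\|_\infty\le CK$, and $\nabla^*J=\rho$ on $D_n^\circ$. Moreover, if $|p|\le N/n$, $|\zeta|\le1$, $|\nabla\zeta|\le1/n$, and $\zeta$ vanishes within distance $1/N$ of $\partial D$, then
\begin{equation}\label{eq:rec}
\big|(\ol\zeta\,p,J)+(\ol m\,J_p,\nabla\zeta)\big|\le CKN^{1/2}\log n .
\end{equation}
\end{proposition}

\begin{proof}
Sample independently $\psi$, the boundary values $\psi^0$ of $h^u$, and the boundary values $\psi'$ of $h^{u+p}$. Given these, let $h^0$ and $w$ be as in Lemma \ref{lem:coupling}. By reversibility, $(h^0_{-t})$ has the same law as $(h^0_t)$. Apply the lemma to this reversed path, with $(\psi',0)$ in place of $(\psi,\rho)$, and reverse time again. This gives a process $v$ such that $(h^0,w,v)$ is stationary and
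\[
\dot w=-\nabla^*j_w+\rho,\qquad\dot v=+\nabla^*j_v\qquad\text{on }D_n^\circ.
\]
After averaging over the boundary values, $h^0_t$, $h_t^0+w_t$ and $h_t^0+v_t$ have the laws of $h^u$, $h$ and $h^{u+p}$. In particular $\E w=m$, $\E j_w=J$ and $\E j_v=J_p$.

Let $M'=\|\psi'-\psi^0\|_\infty$. By \eqref{eq:max}, $\E M^3\le CK^3$ and $\E M'^3\le CN^3$. The bounds on $m$ and $J$ follow from $\|w\|_\infty\le CM$. Taking expectations in \eqref{eq:ode} gives $\nabla^*J=\rho$.

Put $\chi=v-np\cdot x$, so that $\nabla\chi=\nabla v-p$. By \eqref{eq:max}, $\E\chi(x)^2\le C\log^2n$. Stationarity gives
\[
0=\E\frac d{dt}(\zeta,w\chi)=\E\big[-(j_w,\nabla(\zeta\chi))+(\rho,\zeta\chi)+(j_v,\nabla(\zeta w))\big].
\]
By the product rule, this is the identity
\begin{equation}\label{eq:id}
\begin{split}
(\ol\zeta\,p,J)+(\ol m\,J_p,\nabla\zeta)={}&\E(\ol\zeta,\ j_w\nabla v-j_v\nabla w)+\E(j_w,\ol\chi\,\nabla\zeta)\\
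&-\E(\rho,\zeta\chi)-\E(j_v-J_p,\ \ol w\,\nabla\zeta).
\end{split}
\end{equation}
We bound the four terms on the right. Only edges that meet the support of $\zeta$ contribute. Since $\vartheta=1$ at both ends of these edges, Lemma \ref{lem:reg} controls $\nabla w$ and $\nabla v$ on them.

\emph{First term.} Since $\V''$ is Lipschitz, $j_w=\V''(\nabla h^0)\nabla w+O(|\nabla w|^2)$, and likewise for $v$. The linear parts cancel, leaving
\[
|j_w\nabla v-j_v\nabla w|\le C(|\nabla w|^3+|\nabla v|^3).
\]
Multiplying the two bounds of Lemma \ref{lem:reg} shows that the term is at most $CN^{-3}\E[M^3+M'^3]\le C$.

\emph{Second and third terms.} We have $\E\|\ol\chi\,\nabla\zeta\|_2^2\le C\log^2n$. By Cauchy--Schwarz and Lemma \ref{lem:reg}, the second term is at most $CKN^{1/2}\log n$. The third is at most $Cn^2\|\rho\|_\infty\log n\le CK$.

\emph{Fourth term.} Write it as $\E(\vartheta w,\Xi)$, where $\Xi(x)=\frac12\sum_{b\ni x}(j_v-J_p)(b)\nabla\zeta(b)$. The field $j_v-J_p$ is the difference of the centered versions of $\V'(\nabla h^{u+p})$ and $\V'(\nabla h^u)$. Apply \eqref{eq:bl} to each. For every deterministic function $y$ on $D_n$ we get
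\[
\E(y,\Xi)^2\le C\|\ol y\,\nabla\zeta\|_2^2\le Cn^{-2}\|y\|_2^2 .
\]
Summing over an eigenbasis of $G$ gives $\E(\Xi,G\Xi)\le Cn^{-2}\tr G\le C\log n$. Since $|(\vartheta w,\Xi)|\le\|\nabla(\vartheta w)\|_2(\Xi,G\Xi)^{1/2}$, the fourth term is at most $CKN^{1/2}(\log n)^{1/2}$.
\end{proof}

Applying the proposition to a third Gibbs state produces the matrix $A$.

\begin{lemma}\label{lem:A}
There are $\theta>0$ and a symmetric matrix $A\ge c_-I$ such that $|J_q-Aq|\le C|q|^{1+\theta}$ for small $q$.
\end{lemma}

\begin{proof}
Given a small $r>0$, choose $n$ with $r\le N/n\le2r$. Let $|p|,|q|\le r$. Take $h=h^{u+q}$, so that $K=O(N)$, $J=J_q$ and $\nabla m=q$. Take for $\zeta$ a fixed nonnegative bump function in $D$. Since $(J_p,\nabla(\zeta m))=0$, the left side of \eqref{eq:rec} equals $|p\cdot J_q-q\cdot J_p|\sum_x\zeta(x)$. With $\theta=\alpha/24$, it follows that
\[
|p\cdot J_q-q\cdot J_p|\le Cn^{-2}N^{3/2}\log n\le Cr^{2+\theta}.
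\]
Let $A_r$ be the matrix with columns $J_{re_i}/r$. Taking $p=re_i$ gives
\[
|J_q-A_r^{\mathsf T}q|\le Cr^{1+\theta}\qquad\text{for }|q|\le r.
\]
Taking $q=se_l$ then gives $|A_s-A_r^{\mathsf T}|\le Cr^\theta$ for $r/2\le s\le r$. In particular $|A_r-A_r^{\mathsf T}|\le Cr^\theta$ and $|A_s-A_r|\le Cr^\theta$. Summing over dyadic scales, $A_r$ converges to a symmetric matrix $A$, and $|A_r-A|\le Cr^\theta$. Now take $r=|q|$. The bound $A\ge c_-I$ holds because $\sigma(u)-\frac12c_-|u|^2$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Here $K\le C\log^2n$. Normalize $\|g\|_{C^3}=1$, and suppose first that $g$ vanishes within distance $1/N$ of $\partial D$. Apply \eqref{eq:rec} with $p=(N/n)e_i$ and $\zeta=\partial_ig$, divide by $N$, and sum over $i$.

The trapezoid rule gives $n^{-1}\ol{\partial_ig}=\nabla g+O(n^{-3})$ on edges parallel to $e_i$. So the first terms in \eqref{eq:rec} add up to
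\[
(\nabla g,J)+O(K/n)=(g,\rho)+O(K/n).
\]
By Taylor's formula, Lemma \ref{lem:A} and \eqref{eq:taylor}, the second terms add up to
\[
n^{-2}(m,\Delta^Ag)+O(K(N/n)^\theta)=-(A\nabla g,\nabla m)+O(K(N/n)^\theta).
\]
Hence $|(A\nabla g,\nabla m)-(\rho,g)|\le CK(N^{-1/2}\log n+(N/n)^\theta)\le Cn^{-\delta}$.

For general $g\in C_0^\infty(D)$, the derivatives of order $k\le3$ are $O(\dist(x,\partial D)^{3-k})$. A smooth cutoff at distance of order $1/N$ from $\partial D$ therefore splits $g$ as $g_1+g_2$, where $g_1$ is as above, $\|g_1\|_{C^3}\le C$ and $\|g_2\|_{C^2}\le C/N$. By \eqref{eq:sbp}, $g_2$ contributes $O(K/N)$.
\end{proof}

\section{The Central Limit Theorem}\label{sec:clt}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The assertion about $A$ is Lemma \ref{lem:A}. For (i), we treat the fluctuations, the mean and tightness in turn.

\emph{Fluctuations.} Let $g\in C_0^\infty(D)$ and $X=\xi^{n,f}_A(g)$. Tilting the law of $h^n$ by $e^{tX}$ adds the external field $\rho=t\nabla^*(A\nabla g)$, which is $O(n^{-2})$. By Theorem \ref{thm:mean}, uniformly for bounded $t$,
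\[
\frac d{dt}\log\E e^{tX}=(\rho,g)+o(1)=t\,(g,g)^A_\nabla+o(1).
\]
Integrating in $t$, we see that both $X$ and $X-\E X$ converge in law to a centered Gaussian of variance $(g,g)_\nabla^A$.

Now take any $B$ and any $g\in C^\infty(\ol D)$. Let $U\in C^\infty(\ol D)$ solve $\Delta^AU=\Delta^Bg$ with $U=0$ on $\partial D$. By \eqref{eq:taylor}, $\xi_B^{n,f}(g)-\xi^{n,f}_A(U)$ is a constant plus a combination of the interior heights with coefficients $O(n^{-3})$. Its variance is $O(n^{-2})$, by the Brascamp--Lieb inequality and $\|G\|\le Cn^2$. For $U'\in C_0^\infty(D)$, \eqref{eq:bl} gives
\[
\limsup_n\Var\xi_A^{n,f}(U-U')\le C\|U-U'\|_{H^1}^2,
\]
which can be made arbitrarily small. So $\xi_B^{n,f}(g)-\E\xi_B^{n,f}(g)$ converges to a centered Gaussian of variance $(U,U)^A_\nabla$. This is the law of $(\Phi^0,U)^A_\nabla=(\Phi^0,g)^B_\nabla$.

\emph{The mean.} Let $d_n$ be the difference of the mean heights under $\p^{\varphi_n+f,0}$ and $\p^{\varphi_n,0}$. We claim that for $g\in C^\infty(\ol D)$,
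\begin{equation}\label{eq:mean}
\E\xi_B^{n,f}(g)-\E\xi_B^{n,0}(g)=(B\nabla g,\nabla d_n)\to(F,g)^B_\nabla .
\end{equation}
By Lemma \ref{lem:coupling}, changing $f$ by at most $\epsilon$ changes $d_n$ by at most $\epsilon$. In view of \eqref{eq:sbp}, we may thus assume that $f$ is smooth.

Write $d_n=\E w$, with $w$ the stationary difference of the two fields. The identity $\E\frac d{dt}\|w-f\|_2^2=0$ reads $\E(c_t\nabla w,\nabla w-\nabla f)=0$. Therefore
\[
\|\nabla d_n\|_2^2\le\E\|\nabla w\|_2^2\le C\|\nabla f\|_2^2=O(1).
\]
Extend $d_n-f$ by zero and interpolate it piecewise linearly. The resulting sequence is bounded in $H^1(\R^2)$. Any weak limit point vanishes off $\ol D$, so it has the form $d-f$ with $d-f\in H^1_0(D)$. Along the corresponding subsequence, $(B\nabla g,\nabla d_n)\to(d,g)^B_\nabla$ for all $B$ and $g$. Theorem \ref{thm:mean}, applied to both boundary conditions, gives $(d,g)^A_\nabla=0$ for $g\in C_0^\infty(D)$. Hence $d=F$, which proves \eqref{eq:mean}.

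\emph{Tightness.} Let $\xi=\xi_B^{n,f}-\E\xi_B^{n,0}$. From \eqref{eq:bl}, \eqref{eq:sbp} and $\|d_n\|_\infty\le\max_{\ol D}|f|$ we get $\E|\xi(g)|^2\le C_f\|g\|^2_{C^2}$. Fix $s\in(3,\kappa)$. Extend functions in $H^s(D)$ to a torus containing $\ol D$, and expand them in Fourier series. This gives
\[
\E\|\xi\|_{H^s(D)'}^2\le C_f\sum_{k\in\Z^2}(1+|k|)^{4-2s}<\infty ,
\]
uniformly in $n$. The embedding $H^s(D)'\subset H^\kappa(D)'$ is compact, so the laws of $\xi$ are tight. The first two steps identify the limit of $\xi(g)$ for all $g$ in the dense subspace $C^\infty(\ol D)$. This proves (i).

If $u=0$, then $\p^{0,0}$ is invariant under $h\mapsto-h$, so $\E\xi_B^{n,0}=0$. The symmetries of the lattice make $A$ and $a_u$ scalar. This proves (ii).

Finally, $H^\kappa(D)$ embeds in $C^3(\ol D)$ for $\kappa>4$. So Theorem \ref{thm:mean} gives $\|\E\xi_A^{n,0}\|_{H^{-\kappa}(D)}\le Cn^{-\delta}$, and (iii) follows from (i).
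\end{proof}

\appendix
\section{Nonzero Tilt}

\begin{proof}[Proof of Proposition \ref{prop:false}]
The potential $\V_\lambda=\lambda^2\V(\cdot/\lambda)$ satisfies our hypotheses with the same $c_\pm$. Let $\sigma_\lambda$ be its surface tension. On the torus, $\nabla\phi$ sums to zero in each direction. So for $z\in\R^2$, Taylor's formula gives
\[
\sum_b\V_\lambda(\lambda z+\nabla\phi)=\ell^2\lambda^2(\V(z_1)+\V(z_2))+\frac12\sum_b\V''(z(b))(\nabla\phi)^2+O\Big(\lambda^{-1}\sum_b|\nabla\phi|^3\Big).
\]
Consider the torus measure of this Hamiltonian, and the Gaussian measure obtained by dropping the error term. Under both, $\nabla\phi$ is centered, and $\E|\nabla\phi|^3\le C$ by the Brascamp--Lieb inequality. By Jensen's inequality, their log partition functions differ by $O(\ell^2/\lambda)$. Computing the Gaussian one in Fourier variables, with $\omega_i=2-2\cos k_i$, we find
\[
\sigma_\lambda(\lambda z)=\lambda^2(\V(z_1)+\V(z_2))+\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\log\big(\V''(z_1)\omega_1+\V''(z_2)\omega_2\big)\,dk+C_\lambda+O(\lambda^{-1}),
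\]
where $C_\lambda$ does not depend on $z$.

Choose $t$ such that $s_1=\V''(t)$ differs from $s_0=\V''(0)$. As $\lambda\to\infty$, the mixed difference $\sigma_\lambda(\lambda t,\lambda t)-\sigma_\lambda(\lambda t,0)-\sigma_\lambda(0,\lambda t)+\sigma_\lambda(0,0)$ tends to
\[
\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\log\frac{s_0s_1(\omega_1+\omega_2)^2}{(s_1\omega_1+s_0\omega_2)(s_0\omega_1+s_1\omega_2)}\,dk .
\]
This is negative, since the denominator exceeds the numerator by $(s_1-s_0)^2\omega_1\omega_2$. If $A_{12}$ vanished at every tilt, the mixed difference would be zero. So for large $\lambda$ there is a tilt $u$ with $A_{12}\ne0$.

At this tilt write $a=a_u$. For $g\in C_0^\infty(D)$ put $y=\Delta^ag$. By Theorem \ref{thm:clt}(i), any limit in law of $\xi_a^{n,f}(g)$ has variance $\int y\,(-\Delta^A)^{-1}y$, where the inverse has Dirichlet boundary conditions. On the other hand, $(g,g)^a_\nabla=\int y\,(-\Delta^a)^{-1}y$. Such functions $y$ are dense in $H^{-1}(D)$. If the two quadratic forms were proportional, then $\Delta^A$ would be a multiple of $\Delta^a$, and $A$ would be diagonal. This is a contradiction.
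\end{proof}

\begin{remark}\label{rem:layer}
The following computation is only formal. It explains why we keep the centering in Theorem \ref{thm:clt}(i). Take $\V(s)=s^2/2-\epsilon\cos s$ and $u=(u_1,0)$, near a flat piece of $\partial D$ normal to $e_1$. Under the Gaussian model, the $k$th edge from the wall has variance $R_k$, which is smaller than the bulk value $\frac12$. The mean flux must be the same across every layer. To first order in $\epsilon$, this shifts the mean height far from the wall by
\[
\epsilon\sin u_1\sum_k\big(e^{-1/4}-e^{-R_k/2}\big),
\]
which is nonzero when $\sin u_1\ne0$. So at nonzero tilt we expect the boundary condition $f$ to be modified by a boundary layer. The resulting correction to the mean would be $\Delta^A$-harmonic, and so would not affect Theorem \ref{thm:clt}(iii).
\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} S. Armstrong and P. Dario, Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models, arXiv:2203.14926.
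\bibitem{AFK} S. Armstrong, S. Ferguson and T. Kuusi, Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{AW} S. Armstrong and W. Wu, $C^2$ regularity of the surface tension for the $\nabla\phi$ interface model, \emph{Comm. Pure Appl. Math.} 75 (2022); arXiv:1909.13325.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{BCS} S. Buchholz, C. Cotar and F. Schweiger, Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field, arXiv:2608.14526.
\bibitem{Fun} T. Funaki, Stochastic interface models, in \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1869, Springer, 2005.
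\bibitem{FS} T. Funaki and H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} 185 (1997), 1--36.
\bibitem{GOS} G. Giacomin, S. Olla and H. Spohn, Equilibrium fluctuations for $\nabla\varphi$ interface model, \emph{Ann. Probab.} 29 (2001), 1138--1172.
\bibitem{Mil} J. Miller, Fluctuations for the Ginzburg--Landau $\nabla\phi$ interface model on a bounded domain, \emph{Comm. Math. Phys.} 308 (2011). Our references are to arXiv:1002.0381.
\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
\bibitem{NS} A. Naddaf and T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, \emph{Comm. Math. Phys.} 183 (1997), 55--84.
\bibitem{Wu} W. Wu, Local central limit theorem for gradient field models, arXiv:2202.13578.
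\end{thebibliography}

\end{document}
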